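\documentclass{article}

\usepackage{amsmath,amssymb,amsthm,times}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\cC}{\mathcal C}
\newcommand{\cP}{\mathcal P}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cE}{\mathcal E}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Fil}{Fil}

\begin{document}

\title{The Bogomolov-Gieseker inequality for convex bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We extend the Alexandrov-Fenchel inequality to maps with values in spaces of non-positive curvature. Applied to the space of filtrations of a vector space, this gives a Bogomolov-Gieseker inequality for the mixed volumes of arbitrary convex bodies, answering a question of Tipler. As a consequence we obtain a sharp inequality of Miyaoka-Yau type for every polytope with centroid at the origin, in which equality holds only for simplices.
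\end{abstract}

\section{Introduction}

Let $V$ be the mixed volume of convex bodies in $\R^n$, $n\ge 2$, extended multilinearly to differences of support functions. Fix convex bodies $K$ and $\cC=(C_1,\ldots,C_{n-2})$. The Alexandrov-Fenchel inequality says that
\begin{equation}\label{eq:AF}
V(K,K,\cC)\,V(f,f,\cC)\le V(f,K,\cC)^2
\end{equation}
for every difference of support functions $f$. Since the work of Teissier and Khovanskii it has been understood as the convex counterpart of the Hodge index theorem, which is a statement about line bundles. For bundles of higher rank the role of that theorem is played by the inequality of Bogomolov \cite{Bogomolov} and Gieseker \cite{Gieseker}, according to which a semistable bundle has non-negative discriminant.

Tipler \cite{Tipler} recently applied this inequality to the tangent sheaf of a toric variety, and deduced a lower bound for the codimension two faces of a lattice polytope that satisfies a subspace concentration condition. He asked whether this has a direct proof within convex geometry, and whether there is an inequality of Bogomolov-Gieseker type for general convex bodies. The purpose of this paper is to answer both questions affirmatively.\medskip

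The objects that take the place of vector bundles are as follows. Let $E$ be a vector space of dimension $r$ over any field, and let $\Fil(E)$ be the set of decreasing real filtrations of $E$ with its usual metric (see Section \ref{sec:fil}). By a \emph{filtered family} we mean a continuous map
$$S^{n-1}\to \Fil(E),\qquad u\mapsto \cF_u,$$
whose jumping numbers $h_1(u)\ge\cdots\ge h_r(u)$ are differences of support functions. When $r=1$ this is just one such difference. For an example with $r=2$, take distinct lines $W_1,\ldots,W_s\subset E$ and non-negative differences of support functions $f_1,\ldots,f_s$ with $f_jf_k=0$ for $j\ne k$, and let
\begin{equation}\label{eq:example}
\cF_u \text{ give weight } f_j(u) \text{ to } W_j \text{ for each } j,\text{ and weight } 0 \text{ to all other lines.}
\end{equation}

For a subspace $W\subset E$ write $\deg(\cF_u,W)$ for the sum of the jumping numbers of the filtration induced on $W$, and set
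$$\deg W:=\frac1n\int_{S^{n-1}}\deg(\cF_u,W)\,dS(K,\cC;u),$$
where $S(K,\cC;\cdot)$ is the mixed area measure. The family is \emph{semistable} if $\deg W\le \frac{\dim W}{r}\deg E$ for all $W$. In general, let $p$ be the least concave function on $[0,r]$ with $p(\dim W)\ge \deg W$ for all $W$. The \emph{slopes} of the family are the numbers $\mu_k:=p(k)-p(k-1)$, so semistability means that all slopes are equal. Finally the \emph{discriminant} is
$$\Delta(\cF;\cC):=-\sum_{k<l}V(h_k-h_l,h_k-h_l,\cC).$$

\begin{theorem}\label{thm:main1}
For all convex bodies $K,C_1,\ldots,C_{n-2}$ and every filtered family,
\begin{equation}\label{eq:main1}
V(K,K,\cC)\sum_{k=1}^rV(h_k,h_k,\cC)\le\sum_{k=1}^r\mu_k^2 .
\end{equation}
Consequently, if the family is semistable and $V(K,K,\cC)>0$ then $\Delta(\cF;\cC)\ge0$.
\end{theorem}

No rationality or regularity is assumed of the bodies, and the case $r=1$ is \eqref{eq:AF}. For toric vector bundles and lattice polytopes the statement is known from algebraic geometry, where the version involving slopes is due to Langer \cite{Langer}. Our proof uses no algebraic geometry.\medskip

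Its main step uses nothing about filtrations except that $\Fil(E)$ is a cone of non-positive curvature. We show that the Alexandrov-Fenchel inequality for polytopes remains true when the support numbers are allowed to lie in any such cone (Theorem \ref{thm:coneAF}). For a single polytope this takes the form of a sharp Poincar\'e inequality. Let
$$P=\{x\in\R^n:\ip{a_i}{x}\le1,\ i=1,\ldots,m\}$$
be a polytope with facets $F_i=P\cap\{\ip{a_i}{x}=1\}$, and put
$$v_i:=\frac{\vol_{n-1}(F_i)}{n\,|a_i|},\qquad w_{ij}:=\frac{\vol_{n-2}(F_i\cap F_j)}{n(n-1)\,|a_i\wedge a_j|}.$$
Here $w_{ij}$ is taken to be zero unless $F_i\cap F_j$ is a \emph{ridge}, that is, a face of dimension $n-2$. The $v_i$ are the cone volumes of $P$, and they add up to $\vol(P)$. Recall that a \emph{Hadamard space} is a complete CAT(0) space.

\begin{theorem}\label{thm:main2}
For any points $f_1,\ldots,f_m$ in any Hadamard space $Z$,
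\begin{equation}\label{eq:main2}
\min_{y\in Z}\sum_iv_i\,d(f_i,y)^2\le\sum_{i<j}w_{ij}\,d(f_i,f_j)^2 .
\end{equation}
Equality holds when $Z=\R^n$ and $f_i=Ta_i$ for a linear map $T$.
\end{theorem}

For $Z=\R$ this is a spectral form of Minkowski's quadratic inequality, see Izmestiev \cite{Izmestiev}. The theorem says that the non-linear spectral gap of this weighted graph, in the sense of Wang \cite{Wang} and Izeki-Nayatani \cite{IN}, is never smaller than the linear one. Such a statement fails for general graphs, as is shown in a strong form by Kondo \cite{Kondo}. For cycles, which is the case $n=2$, it goes back to Gromov's Wirtinger inequalities \cite{Gromov}.

We pass from $n=2$ to higher dimensions by induction. The model is the proof of \eqref{eq:AF} by Shenfeld-van Handel \cite{SvH}, in which the inequality on the facets forces each eigenvalue $\lambda$ of a certain matrix to satisfy $\lambda\le\lambda^2$ (the same mechanism underlies Oppenheim's trickling down theorem \cite{Oppenheim}). We have no eigenvectors at our disposal, and work instead with a configuration that is extremal among all Hadamard cones at once. Seen from any one of its points, this configuration has a real radial part and a transversal part lying in a new cone. Extremality turns out to say that the radial part satisfies the eigenvalue equation, and that the transversal part is semistable for the corresponding facet.\medskip

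Applying Theorem \ref{thm:main2} to filtrations made from the vectors $a_i$ gives the following.

\begin{theorem}\label{thm:main3}
Let $R(P):=\sum\vol_{n-2}(F_i\cap F_j)/|a_i\wedge a_j|$, the sum being over the ridges of $P$.
\begin{enumerate}
\item[(i)] If $\sum_{a_i\in W}v_i\le\frac{\dim W}{n}\vol(P)$ for every linear subspace $W\subset\R^n$, then
$$R(P)\ge\frac{(n-1)^2}{2}\vol(P).$$
\item[(ii)] If the centroid of $P$ is the origin, then
$$R(P)\ge\frac{n^2(n-1)}{2(n+1)}\vol(P),$$
with equality if and only if $P$ is a simplex.
\end{enumerate}
\end{theorem}

When $P$ is smooth and reflexive, $R(P)$ is the total lattice volume of the ridges. In that case (i) is Tipler's inequality \cite[Theorem 1.2]{Tipler}, and (ii) is the Miyaoka-Yau inequality for the associated K\"ahler-Einstein toric manifold. Here $P$ need be neither rational nor simple. We do not attempt to describe all cases of equality in Theorems \ref{thm:main1} and \ref{thm:main2}.\medskip

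\noindent\textbf{Organization: }Section \ref{sec:motivation} explains the toric origin of our definitions and treats the example \eqref{eq:example} by hand. Section \ref{sec:prelim} gathers what we need about Hadamard cones, filtrations and mixed volumes. In Section \ref{sec:balanced} we introduce a non-linear notion of hyperbolicity for matrices, and in Section \ref{sec:AF} we establish it for mixed volumes, which proves Theorem \ref{thm:main2}.

The remaining sections concern filtrations. Theorem \ref{thm:main1} is proved in Section \ref{sec:BG} and Theorem \ref{thm:main3} in Section \ref{sec:tipler}.

\section{Toric motivation}\label{sec:motivation}

Nothing in this section is used in the proofs. By Klyachko \cite{Klyachko}, an equivariant vector bundle on a smooth projective toric variety is described by one filtration of its general fibre $E$ for each ray of the fan, subject to a compatibility condition on each cone. Kaveh-Manon \cite{KM} assemble these into a piecewise linear map $\R^n\to\Fil(E)$, whose restriction to the sphere is a filtered family. The jumping numbers $h_k$ are then the equivariant Chern roots \cite{Payne}, and the formal identity
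$$2rc_2-(r-1)c_1^2=-\sum_{k<l}(h_k-h_l)^2$$
accounts for our definition of $\Delta$. Subspaces of $E$ correspond to saturated equivariant subsheaves. If $K$ and the $C_j$ are the polytopes of ample line bundles then $n!\deg W$ is the degree of the subsheaf given by $W$, so semistability has its usual meaning.\medskip

In rank two one can see directly why Theorem \ref{thm:main1} should hold. Consider the family \eqref{eq:example}, and put $d_j=V(f_j,K,\cC)=\deg W_j$. Semistability says that no $d_j$ exceeds the sum of the others. Thus the $d_j$ are the side lengths of a closed polygon, and there are unit vectors $\xi_j\in\R^2$ with $\sum d_j\xi_j=0$. Both coordinates $g$ of the map $\sum f_j\xi_j$ satisfy $V(g,K,\cC)=0$, so if $V(K,K,\cC)>0$ then \eqref{eq:AF} gives $V(g,g,\cC)\le0$. One has $V(f_j,f_k,\cC)=0$ for $j\ne k$ (by Lemma \ref{lem:arcs} and approximation), and adding the two inequalities yields
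$$-\Delta(\cF;\cC)=\sum_jV(f_j,f_j,\cC)\le0 .$$

This argument folds a tree into a Euclidean space, keeping the distance to the origin, increasing no distance, and leaving the centre of mass at the origin. Izeki-Nayatani \cite{IN} observed that such a folding need not exist for the cone over the building of $GL_3$. For this reason we shall work with the non-linear target throughout.

\section{Preliminary Material}\label{sec:prelim}

Our references are \cite{BH} for metric geometry and \cite{Schneider} for convex bodies.

\subsection{Hadamard spaces and cones}

Let $Z$ be a Hadamard space. Given finitely many points $f_i\in Z$ and positive weights $c_i$, the function $y\mapsto\sum c_i\,d(f_i,y)^2$ has a unique minimum point, the \emph{barycentre} \cite[Section 4]{Sturm}. We denote the minimum value by $\Var_c(f)$. An ultralimit of pointed Hadamard spaces is again a Hadamard space \cite[I.5.53, II.3.10]{BH}. We shall also use the following theorem, for which see \cite[Chapter 9]{AKP}.

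\begin{theorem}[Reshetnyak]\label{thm:resh}
For every closed rectifiable curve in $Z$ there is a compact convex set $D\subset\R^2$, possibly degenerate, and a $1$-Lipschitz map $D\to Z$ that takes the boundary curve of $D$ onto the given curve preserving arc length.
\end{theorem}

By a \emph{Hadamard cone} we mean the Euclidean cone $Y$ over a complete CAT(1) space $S$, whose metric $\angle$ we truncate at $\pi$. We allow $S$ to be disconnected or empty, and identify it with the unit sphere of $Y$. Such a cone is a Hadamard space \cite[II.3.14]{BH}. Write $0$ for its apex, $|x|=d(0,x)$ and
$$\ip xy:=|x||y|\cos\angle(x,y),\quad\text{ so that }\quad d(x,y)^2=|x|^2+|y|^2-2\ip xy .$$

The completed tangent cone at a point of a CAT(0) or CAT(1) space is a Hadamard cone \cite[II.3.19]{BH}, and the directions of geodesics are dense in its unit sphere. For $o\in Z$ the map $\log_o\colon Z\to T_oZ$ is $1$-Lipschitz and $|\log_of|=d(o,f)$. If $\gamma$ is a unit speed geodesic leaving $o$ in the direction $\xi$, the first variation formula \cite[II.3.6]{BH} reads
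\begin{equation}\label{eq:firstvar}
d(f,\gamma(t))^2=d(f,o)^2-2t\ip{\log_of}{\xi}+o(t).
\end{equation}

Now let $z$ be a unit vector in a Hadamard cone $Y$. For $x\in Y$ define its \emph{transversal part} $x^z\in T_zS$ to be the vector of length $|x|\sin\angle(x,z)$ pointing along the geodesic of $S$ from $z$ to $x/|x|$. It is zero if $x=0$ or if the angle is $0$ or $\pi$.

\begin{lemma}\label{lem:split}
Let $x,y\in Y$.
\begin{enumerate}
\item[(i)] We have $\ip xy\le\ip xz\ip yz+\ip{x^z}{y^z}$. Equality holds if $x=y$, or if one of $x,y$ is a non-negative multiple of $z$.
\item[(ii)] The function $\ip{\cdot}{z}$ is $1$-Lipschitz.
\item[(iii)] If $\gamma$ is a unit speed geodesic of $S$ leaving $z$ in the direction $\xi$, then
$$\ip x{\gamma(t)}\ge\ip xz+t\ip{x^z}{\xi}+o(t).$$
\end{enumerate}
\end{lemma}

\begin{proof}
For (i) we may assume $|x|=|y|=1$. Put $\alpha=\angle(x,z)$, $\beta=\angle(y,z)$ and $\delta=\angle(x,y)$. The right hand side is at least $\cos(\alpha+\beta)$, which settles the cases $\delta=\pi$ and $\alpha+\beta+\delta\ge2\pi$. By the triangle inequality the latter includes the case that $\alpha$ or $\beta$ is $\pi$. The stated cases of equality are immediate, so suppose also that $\alpha,\beta>0$. Then $x,y,z$ span a triangle of perimeter less than $2\pi$. Its angle at $z$ is at most that of the spherical comparison triangle, and (i) follows from the spherical law of cosines.

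From (i) we get $d(x,y)^2\ge(\ip xz-\ip yz)^2+d(x^z,y^z)^2$, which gives (ii). If $0<\alpha<\pi$ then (iii) is the first variation formula in $S$. If $\alpha=0$ its left hand side is $|x|\cos t$, and if $\alpha=\pi$ it is at least $-|x|$.
\end{proof}

\subsection{The space of filtrations}\label{sec:fil}

A \emph{filtration} $\cF$ of $E$ is a decreasing left-continuous family of subspaces $\cF^\lambda$, $\lambda\in\R$, equal to $E$ for $\lambda\ll0$ and to $0$ for $\lambda\gg0$. The \emph{weight} of a non-zero vector $e$ is $\cF(e)=\max\{\lambda:e\in\cF^\lambda\}$. A basis is \emph{adapted} to $\cF$ if each $\cF^\lambda$ is spanned by a part of it. The weights of such a basis, in decreasing order, form the vector of \emph{jumping numbers} $\lambda(\cF)\in\R^r$.

Any two filtrations have a common adapted basis $e_1,\ldots,e_r$, and the formula
$$\ip\cF\cG=\sum_k\cF(e_k)\cG(e_k)$$
does not depend on it and makes $\Fil(E)$ a Hadamard cone. It is the product of $\R$ with the cone over the spherical building of $GL(E)$, see \cite{Cornut} or \cite[II.10A]{BH}. Suppose $\cG$ has jumping numbers $g_k$, and let $W_1\subset\cdots\subset W_r=E$ be a complete flag containing all the non-zero $\cG^\lambda$. Summation by parts in a common adapted basis gives
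\begin{equation}\label{eq:pairing}
\ip\cF\cG=\sum_{k<r}(g_k-g_{k+1})\deg(\cF,W_k)+g_r\deg(\cF,E).
\end{equation}
In particular $\deg(\cF,W)$ is of the form $\ip\cF\cG$, and so is continuous in $\cF$.

\begin{lemma}\label{lem:path}
Let $\cF_s$, $s\in[0,\theta]$, be a continuous path in $\Fil(E)$ such that $g(s)=\lambda(\cF_s)$ is Lipschitz. Then $d(\cF_0,\cF_\theta)\le\int_0^\theta|g'|\,ds$.
\end{lemma}

\begin{proof}
Suppose $d(\cF,\cG)$ is less than half of every gap between distinct jumping numbers of $\cF$. In a common adapted basis, $\cF(e_k)>\cF(e_l)$ then implies $\cG(e_k)>\cG(e_l)$. So the basis can be ordered to make both sequences of weights decreasing, and $d(\cF,\cG)=|\lambda(\cF)-\lambda(\cG)|$.

Let $t$ be the largest number with $d(\cF_0,\cF_t)\le\int_0^t|g'|\,ds$. If $t<\theta$, the above applied to $\cF=\cF_t$ shows that slightly larger numbers have the same property. Hence $t=\theta$.
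\end{proof}

\subsection{Mixed volumes of simple polytopes}\label{sec:mixed}

The following facts can be found in \cite[Sections 2.4, 5.1]{Schneider}, see also \cite[Section 5]{SvH}. A \emph{simple type} is the set of all polytopes that have the same normal fan as a given simple $n$-polytope. Any finite collection of convex bodies is a Hausdorff limit of collections of polytopes, each collection belonging to a single simple type. Under such limits mixed volumes converge, and mixed area measures converge weakly.

Fix a simple type with outer unit normals $u_1,\ldots,u_m$. Write $i\sim j$ if the corresponding facets meet in a ridge, and let $\theta_{ij}\in(0,\pi)$ then be the angle between $u_i$ and $u_j$. This defines a connected graph. The support vectors $(h_P(u_i))_i$ of polytopes of the type fill an open cone in $\R^m$, and $V$ extends from it to a symmetric $n$-linear form on $\R^m$. The $i$th facets, projected to $u_i^\perp$, belong to a single simple type of dimension $n-1$. Their support vectors are obtained by applying the linear map
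$$(L_ix)_j=\frac{x_j-x_i\cos\theta_{ij}}{\sin\theta_{ij}},\qquad j\sim i,$$
and if $V_i$ denotes the mixed volume in $u_i^\perp$ then
\begin{equation}\label{eq:recursion}
V(x^1,\ldots,x^n)=\frac1n\sum_ix^1_i\,V_i(L_ix^2,\ldots,L_ix^n).
\end{equation}

Let $\cP=(P_1,\ldots,P_{n-2})$ be polytopes of this type. The \emph{mixed volume matrix} of $\cP$ is the matrix $A$ of the bilinear form $V(\cdot,\cdot,\cP)$ on $\R^m$. If $k$ is the support vector of another polytope $K$ of the type, then
\begin{equation}\label{eq:area}
(Ak)_i=\tfrac1nS(K,\cP;\{u_i\})>0 .
\end{equation}
For $i\sim j$ let $\omega_{ij}>0$ be the $(n-2)$-dimensional mixed volume of the corresponding ridges of $P_1,\ldots,P_{n-2}$, divided by $n(n-1)$. When $n=2$ this means $\omega_{ij}=1/2$. Applying \eqref{eq:recursion} twice,
\begin{equation}\label{eq:entries}
A_{ij}=\frac{\omega_{ij}}{\sin\theta_{ij}}\ \text{ for } i\sim j,\qquad A_{ii}=-\sum_{j\sim i}\omega_{ij}\cot\theta_{ij},
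\end{equation}
and all other entries vanish.

We need a formula that also applies to functions that are not linear on the cones of the fan. Let $\Gamma_{ij}$ be the shortest arc from $u_i$ to $u_j$, and let a prime denote the derivative with respect to arc length. Formulas of this kind appear in the work of Shenfeld-van Handel \cite{SvH2}.

\begin{lemma}\label{lem:arcs}
If $f$ is a difference of support functions then
$$V(f,f,\cP)=\sum_{i<j,\ i\sim j}\omega_{ij}\int_{\Gamma_{ij}}\big(f^2-(f')^2\big)\,ds .$$
\end{lemma}

\begin{proof}
If $f$ is linear on each cone of the fan then $f''=-f$ on $\Gamma_{ij}$. With $x_i=f(u_i)$ the integral is then $(2x_ix_j-(x_i^2+x_j^2)\cos\theta_{ij})/\sin\theta_{ij}$, and the claim is \eqref{eq:entries}.

Next let $f=h_M-h_N$ with $M,N$ polytopes. Choose a simple polytope $Q$ whose normal fan refines the given fan and those of $M$ and $N$. The first case applies to the polytopes $P_l+\epsilon Q$. As $\epsilon\to0$, the weight of an arc of the finer fan tends to $\omega_{ij}$ if the arc lies in $\Gamma_{ij}$. Otherwise it tends to zero, since the corresponding faces of the $P_l$ lie in parallel affine spaces of dimension less than $n-2$. This proves the formula for such $f$.

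In general we approximate $M$ and $N$ by polytopes. Support functions are convex on the plane spanned by $\Gamma_{ij}$, so their derivatives along $\Gamma_{ij}$ converge boundedly and almost everywhere.
\end{proof}

\section{Balanced configurations and hyperbolic matrices}\label{sec:balanced}

A \emph{configuration} is a tuple $x=(x_1,\ldots,x_m)$ of points in some Hadamard cone $Y$. Linear combinations of the $x_i$ make no sense, but there is a good substitute for their length.

\begin{definition}
For non-negative weights $c=(c_i)$ set
$$\|x\|_c:=\sup_{y\in Y,\ |y|\le1}\ \sum_ic_i\ip{x_i}{y}.$$
We say $x$ is \emph{$c$-balanced} if $\|x\|_c=0$. For a symmetric $m\times m$ matrix $A$ set
$$A(x):=\sum_{i,j}A_{ij}\ip{x_i}{x_j}.$$
\end{definition}

When $Y=\R$ we have $\|x\|_c=|\sum c_ix_i|$, and $A(x)$ is the usual quadratic form, whose polarization we write as $A(\cdot,\cdot)$. If the $c_i$ are positive, minimizing $\sum c_i\,d(x_i,y)^2$ along each ray of $Y$ shows that
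\begin{equation}\label{eq:var}
\Var_c(x)=\sum_ic_i|x_i|^2-\frac{\|x\|_c^2}{\sum_ic_i}.
\end{equation}
It also shows that if $\|x\|_c>0$ then the supremum is attained at the unit vector in the direction of the barycentre.

\begin{definition}
A pair $(A,h)$ is \emph{admissible} if $A$ is a symmetric matrix whose off-diagonal entries are non-negative, and the vectors $h$ and $Ah$ have positive entries. It is \emph{Hadamard hyperbolic} if moreover $A(x)\le0$ for every $Ah$-balanced configuration in every Hadamard cone.
\end{definition}

To an admissible pair we attach the numbers $p_i=(Ah)_i/h_i$. For a tuple $f$ of points in a Hadamard space we put
$$\cE(f):=\sum_{i<j}A_{ij}h_ih_j\,d(f_i,f_j)^2,$$
and write $\Var(f)$ for the variance with weights $h_i(Ah)_i$. If $x$ is a configuration and $f_i=x_i/h_i$, then expanding the squares and using \eqref{eq:var} gives
\begin{equation}\label{eq:dictionary}
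\cE(f)=\sum_ip_i|x_i|^2-A(x),\qquad \Var(f)=\sum_ip_i|x_i|^2-\frac{\|x\|_{Ah}^2}{A(h)} .
\end{equation}
The next lemma is the familiar reduction of a Poincar\'e inequality to tangent cones, compare \cite{Wang,IN}.

\begin{lemma}\label{lem:poincare}
For every tuple $f$ in a Hadamard space there is an $Ah$-balanced configuration $x$ with
$$\sum_ip_i|x_i|^2=\Var(f)\quad\text{ and }\quad A(x)\ge\Var(f)-\cE(f).$$
Hence $(A,h)$ is Hadamard hyperbolic if and only if $\Var(f)\le\cE(f)$ for all tuples in all Hadamard spaces.
\end{lemma}

\begin{proof}
Let $o$ be the barycentre of $f$ and put $x_i=h_i\log_of_i$. Then $x$ is $Ah$-balanced by \eqref{eq:firstvar}. Since $\log_o$ preserves distances from $o$ and does not increase $\cE$, both claims follow from \eqref{eq:dictionary}.
\end{proof}

We now show that this property does not depend on $h$, and that it implies an inequality for all configurations. The idea is borrowed from geometric invariant theory, where an unstable point becomes semistable once its optimal destabilizing direction has been split off \cite{Kempf,Ness}.

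\begin{proposition}\label{prop:change}
Suppose $(A,h)$ is Hadamard hyperbolic and $(A,k)$ is admissible. Then every configuration satisfies
\begin{equation}\label{eq:reverseCS}
A(k)\,A(x)\le\|x\|_{Ak}^2 .
\end{equation}
In particular $(A,k)$ is Hadamard hyperbolic.
\end{proposition}

\begin{proof}
Taking $Y=\R$ shows that $A$ is negative semidefinite on the hyperplane $A(\cdot,h)=0$. Thus any two vectors $\phi,\psi$ in the set
$$\Lambda=\{\phi\in\R^m:A(\phi)>0,\ A(\phi,h)>0\}$$
satisfy the reverse Cauchy-Schwarz inequality $A(\phi,\psi)\ge\sqrt{A(\phi)A(\psi)}$. Observe that $k\in\Lambda$.

We may assume $A(x)>0$, and then $\|x\|_{Ah}>0$. Let $z$ be a unit vector at which the supremum defining $\|x\|_{Ah}$ is attained. Put $\phi_i=\ip{x_i}{z}$, so $A(\phi,h)=\|x\|_{Ah}>0$. By the maximality of $z$ and Lemma \ref{lem:split}(iii), the configuration $x^z=(x_i^z)$ in $T_zS$ is $Ah$-balanced. As the off-diagonal entries of $A$ are non-negative, Lemma \ref{lem:split}(i) gives
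$$A(x)\le A(\phi)+A(x^z)\le A(\phi).$$
Hence $\phi\in\Lambda$, and $\|x\|_{Ak}\ge A(\phi,k)\ge\sqrt{A(x)A(k)}$.
\end{proof}

The following proposition supplies our replacement for an eigenvector.

\begin{proposition}\label{prop:extremal}
Let $(A,h)$ be admissible but not Hadamard hyperbolic, and suppose the graph formed by the pairs $i\ne j$ with $A_{ij}>0$ is connected. Then there is a number $\lambda\in(0,1)$ and a configuration $x$ with
$$\sum_ip_i|x_i|^2=1\quad\text{ and }\quad A(x)=\lambda,$$
such that the following holds for each $i$.
\begin{enumerate}
\item[(i)] If $x_i=0$, then $(x_j)_{j\ne i}$ is balanced for the weights $(A_{ij})_{j\ne i}$.
\item[(ii)] If $x_i\neq0$ and $z=x_i/|x_i|$, then $(x_j^z)_{j\ne i}$ is balanced for these weights, and
$$\sum_{j=1}^mA_{ij}\ip{x_j}{z}=\lambda p_i|x_i| .$$
\end{enumerate}
\end{proposition}

\begin{proof}
Let $1-\lambda$ be the infimum of $\cE(f)$ over all tuples with $\Var(f)=1$ in all Hadamard spaces. Since metrics can be rescaled, we have
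\begin{equation}\label{eq:gap}
\cE(f)\ge(1-\lambda)\Var(f)\quad\text{ for all }f,
\end{equation}
and Lemma \ref{lem:poincare} shows that $\lambda>0$.

Take a minimizing sequence of tuples, and form the ultralimit of their spaces based at the barycentres. The points stay at bounded distance from the base points, so they define a tuple $f$ in the limit with $\cE(f)=1-\lambda$. The inequality $\sum h_i(Ah)_i\,d(f_i,y)^2\ge1$ passes to the limit for every $y$, with equality at the base point, so $\Var(f)=1$. In particular $f$ is not constant, and since the graph is connected $\lambda<1$. By Lemma \ref{lem:poincare} there is an $Ah$-balanced configuration $x$ in a cone $Y$ with $\sum p_i|x_i|^2=1$ and $A(x)\ge\lambda$.

By \eqref{eq:dictionary}, inequality \eqref{eq:gap} says that every configuration $x'$ satisfies
\begin{equation}\label{eq:penalised}
A(x')-\lambda\sum_jp_j|x'_j|^2\le\frac{1-\lambda}{A(h)}\,\|x'\|^2_{Ah}.
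\end{equation}
For $x'=x$ the right hand side vanishes, so $A(x)=\lambda$. Now fix $i$, and let $x'$ be obtained from $x$ by replacing $x_i$ with a point $y\in Y$. Since $x$ is balanced, Lemma \ref{lem:split}(ii) gives $\|x'\|_{Ah}\le(Ah)_i\,d(x_i,y)$. Writing
$$G(y)=\sum_{j\ne i}A_{ij}\ip{x_j}{y},\qquad\kappa=\lambda p_i-A_{ii},$$
we conclude from \eqref{eq:penalised} that there is a constant $C$ such that
\begin{equation}\label{eq:EL}
2G(y)-\kappa|y|^2\le2G(x_i)-\kappa|x_i|^2+C\,d(x_i,y)^2\quad\text{ for all }y\in Y.
\end{equation}

If $x_i=0$, letting $y$ tend to $0$ along a ray shows that $G\le0$, which is (i). Otherwise put $y=(1+t)x_i$ with $t$ small and of either sign. The terms of first order give $G(z)=\kappa|x_i|$, which is the equation in (ii). Finally put $y=|x_i|\gamma(t)$, where $\gamma$ is a geodesic in the unit sphere leaving $z$ in a direction $\xi$. Then \eqref{eq:EL} gives $G(\gamma(t))\le G(z)+O(t^2)$, and so $\sum_{j\ne i}A_{ij}\ip{x_j^z}{\xi}\le0$ by Lemma \ref{lem:split}(iii). Such directions are dense, and this completes the proof.
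\end{proof}

\section{The Alexandrov-Fenchel inequality in Hadamard cones}\label{sec:AF}

We keep the notation of Section \ref{sec:mixed}.

\begin{theorem}\label{thm:coneAF}
Let $K,P_1,\ldots,P_{n-2}$ be polytopes of a single simple type. Let $A$ be the mixed volume matrix of $\cP$ and $k$ the support vector of $K$. Then every configuration $x$ in every Hadamard cone satisfies
$$V(K,K,\cP)\,A(x)\le\|x\|^2_{Ak}.$$
\end{theorem}

\begin{proof}
Neither $A$ nor $Ak$ changes when the polytopes are translated, so we may assume that they all contain the origin in their interior. By \eqref{eq:area} and \eqref{eq:entries}, the support vector $h$ of any of them makes $(A,h)$ admissible. By Proposition \ref{prop:change} it is enough to show that one such pair is Hadamard hyperbolic. We argue by induction on $n$.\medskip

Let $n=2$ and $h=k$, and number the normals cyclically. For $\phi\in\R^m$ and large $t$ the vector $\phi+th$ is a support vector of the type. So Minkowski's inequality for mixed areas gives $A(h)A(\phi)\le A(\phi,h)^2$. By \eqref{eq:dictionary} this means that $\Var\le\cE$ for tuples in $\R$, and hence also for tuples in $\R^2$.

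Now let $f$ be a tuple in a Hadamard space. Following Gromov \cite{Gromov}, apply Theorem \ref{thm:resh} to the closed geodesic polygon with vertices $f_1,\ldots,f_m$, and let $\bar f_i\in\partial D$ be the points corresponding to the vertices. Then $|\bar f_i-\bar f_{i+1}|\le d(f_i,f_{i+1})$, and only consecutive pairs contribute to $\cE$, so $\cE(\bar f)\le\cE(f)$. The barycentre of $\bar f$ lies in $D$, and considering its image shows that $\Var(f)\le\Var(\bar f)$. Thus $\Var(f)\le\cE(f)$, and Lemma \ref{lem:poincare} applies.\medskip

Now let $n\ge3$ and let $h$ be the support vector of $P_1$. For each $i$ let $B^i$ be $1/n$ times the mixed volume matrix of the $i$th facets of $P_2,\ldots,P_{n-2}$. Its rows and columns are indexed by the $j$ with $j\sim i$. Put $T^i=L_i^{\top}B^iL_i$. From \eqref{eq:recursion} and the symmetry of $V$,
\begin{equation}\label{eq:local}
A=\sum_ih_iT^i,\qquad(A\phi)_i=B^i(L_i\phi,L_ih)\quad\text{ for }\phi\in\R^m .
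\end{equation}
For $j,l\ne i$ the entry $T^i_{jl}$ is $B^i_{jl}/(\sin\theta_{ij}\sin\theta_{il})$ if $j\sim i$ and $l\sim i$, and is zero otherwise. In particular
\begin{equation}\label{eq:sign}
T^i_{jl}\ge0\quad\text{ whenever } i,j,l\text{ are distinct.}
\end{equation}

We use the induction hypothesis for $B^i$ and the support vector $L_ih$ in two ways. First, for the cone $\R$ it combines with \eqref{eq:local} to give
\begin{equation}\label{eq:radial}
T^i(\phi)\le\frac{(A\phi)_i^2}{(Ah)_i}\quad\text{ for }\phi\in\R^m .
\end{equation}
Second, suppose $y$ is a configuration with $y_i=0$ such that $(y_j)_{j\ne i}$ is balanced for the weights $A_{ij}$. By \eqref{eq:local} we have $(B^iL_ih)_j=A_{ij}\sin\theta_{ij}$, so the configuration $\tilde y=(y_j/\sin\theta_{ij})_{j\sim i}$ is $B^iL_ih$-balanced. Hence
\begin{equation}\label{eq:transversal}
T^i(y)=B^i(\tilde y)\le0 .
\end{equation}

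Suppose that $(A,h)$ is not Hadamard hyperbolic, and take $\lambda$ and $x$ from Proposition \ref{prop:extremal}. We claim that
\begin{equation}\label{eq:claim}
h_i\,T^i(x)\le\lambda^2p_i|x_i|^2\quad\text{ for all }i .
\end{equation}
If $x_i=0$ this is \eqref{eq:transversal} with $y=x$. Otherwise put $z=x_i/|x_i|$, $\phi_j=\ip{x_j}{z}$ and $y_j=x_j^z$, and note that $y_i=0$. By Lemma \ref{lem:split}(i),
$$\ip{x_j}{x_l}\le\phi_j\phi_l+\ip{y_j}{y_l},$$
with equality unless $i,j,l$ are distinct. So \eqref{eq:sign} gives $T^i(x)\le T^i(\phi)+T^i(y)$. According to Proposition \ref{prop:extremal}(ii), inequality \eqref{eq:transversal} applies to $y$, and $(A\phi)_i=\lambda p_i|x_i|$. Therefore by \eqref{eq:radial}
$$T^i(x)\le\frac{\lambda^2p_i^2|x_i|^2}{(Ah)_i}=\frac{\lambda^2p_i|x_i|^2}{h_i},$$
as claimed. Summing \eqref{eq:claim} over $i$ and using \eqref{eq:local} we get $\lambda=A(x)\le\lambda^2$, which is impossible since $0<\lambda<1$.
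\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main2}]
Write $a_i=u_i/h_i$ with $|u_i|=1$, so that $h$ is the support vector of $P$ and $|a_i\wedge a_j|=\sin\theta_{ij}/(h_ih_j)$. If $P$ is simple, let $A$ be the mixed volume matrix of $(P,\ldots,P)$. Then $v_i=h_i(Ah)_i$ and $w_{ij}=A_{ij}h_ih_j$, so \eqref{eq:main2} follows from Theorem \ref{thm:coneAF} and Lemma \ref{lem:poincare}.

In general, small generic perturbations of $h$ give simple polytopes $P^\nu\to P$ with the same facet normals. Their cone volumes converge to the $v_i$. Every limit point of the sets $F_i^\nu\cap F_j^\nu$ lies in $F_i\cap F_j$, so $\limsup w_{ij}^\nu\le w_{ij}$. Thus \eqref{eq:main2} passes to the limit.

For the last statement, suppose $F_{ij}=F_i\cap F_j$ is a ridge. Its outer unit normal within $F_i$ is $u_{ij}=(u_j-u_i\cos\theta_{ij})/\sin\theta_{ij}$. The divergence theorem on $F_i$ gives
\begin{equation}\label{eq:divergence}
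\begin{aligned}
\sum_j\vol_{n-2}(F_{ij})\,u_{ij}&=0,\\
\sum_j\vol_{n-2}(F_{ij})\,\frac{h_j-h_i\cos\theta_{ij}}{\sin\theta_{ij}}&=(n-1)\vol_{n-1}(F_i),
\end{aligned}
\end{equation}
and together these say that $\sum_jw_{ij}(a_i-a_j)=v_ia_i$. Apply $T$, take the scalar product with $Ta_i$ and sum over $i$. Since $\sum v_ia_i=0$, the result is equality in \eqref{eq:main2}.
\end{proof}

\section{Filtered families and the Bogomolov-Gieseker inequality}\label{sec:BG}

Let $\cF$ be a filtered family with jumping numbers $h_1,\ldots,h_r$. Evaluating it at the normals of a simple type gives a configuration in $\Fil(E)$, and we first check that nothing is lost in doing so.

\begin{lemma}\label{lem:sample}
Let $A$ be the mixed volume matrix of polytopes $\cP$ of a simple type, and put $x_i=\cF_{u_i}$. Then
$$\sum_kV(h_k,h_k,\cP)\le A(x).$$
\end{lemma}

\begin{proof}
Fix $i\sim j$, put $\theta=\theta_{ij}$, and parametrize $\Gamma_{ij}$ by $s\in[0,\theta]$. Let $H(s)\in\R^r$ be the vector of jumping numbers of $\cF_s$. By Lemma \ref{lem:arcs} and \eqref{eq:entries} it suffices to prove that
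\begin{equation}\label{eq:edge}
\int_0^\theta\big(|H|^2-|H'|^2\big)\,ds\le\frac{2\ip{x_i}{x_j}-(|x_i|^2+|x_j|^2)\cos\theta}{\sin\theta}.
\end{equation}
The function $\ell(s)=\cos(s-\theta/2)$ is positive on $[0,\theta]$, and $g=H/\ell$ is the vector of jumping numbers of the continuous path $\cF_s/\ell(s)$. Since $\ell''=-\ell$,
$$|H'|^2-|H|^2=\ell^2|g'|^2+\big(\ell\ell'|g|^2\big)' .$$
The last term has integral $-(|x_i|^2+|x_j|^2)\tan(\theta/2)$. For the other term, the Cauchy-Schwarz inequality and Lemma \ref{lem:path} give
$$\int_0^\theta\ell^2|g'|^2\,ds\ge\frac{\big(\int_0^\theta|g'|\,ds\big)^2}{\int_0^\theta\ell^{-2}\,ds}\ge\frac{d(x_i,x_j)^2}{2\cos^2(\theta/2)\tan(\theta/2)}=\frac{d(x_i,x_j)^2}{\sin\theta}.$$
As $\tan(\theta/2)=(1-\cos\theta)/\sin\theta$, these add up to \eqref{eq:edge}.
\end{proof}

For arbitrary convex bodies $K$ and $\cC$ set
$$N(K,\cC):=\sup_{\cG\in\Fil(E),\ |\cG|\le1}\ \frac1n\int_{S^{n-1}}\ip{\cF_u}{\cG}\,dS(K,\cC;u).$$

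\begin{lemma}\label{lem:N}
The number $N(K,\cC)$ depends continuously on the bodies, and
$$N(K,\cC)^2\le\sum_k\mu_k^2.$$
\end{lemma}

\begin{proof}
By Lemma \ref{lem:split}(ii), the functions $u\mapsto\ip{\cF_u}{\cG}$ with $|\cG|\le1$ are uniformly bounded and equicontinuous. By the Arzel\`a-Ascoli theorem, weak convergence of the mixed area measures is therefore uniform on this set of functions, which proves the first claim.

For the second, let $g_k$ and $W_k$ be attached to $\cG$ as in \eqref{eq:pairing}. By the definition of the slopes $\deg W_k\le\mu_1+\cdots+\mu_k$, with equality for $k=r$. Integrating \eqref{eq:pairing},
$$\frac1n\int\ip{\cF_u}{\cG}\,dS=\sum_{k<r}(g_k-g_{k+1})\deg W_k+g_r\deg E\le\sum_kg_k\mu_k ,$$
and it remains to note that $\sum g_k^2=|\cG|^2\le1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main1}]
Suppose first that $K$ and the $C_j$ are polytopes of a single simple type, and put $x_i=\cF_{u_i}$. By \eqref{eq:area} we have $\|x\|_{Ak}=N(K,\cC)$, so Lemma \ref{lem:sample} and Theorem \ref{thm:coneAF} give
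$$V(K,K,\cC)\sum_lV(h_l,h_l,\cC)\le N(K,\cC)^2 .$$
With the family fixed, both sides are continuous in the bodies, so this holds for all convex bodies. Now \eqref{eq:main1} follows from Lemma \ref{lem:N}.

Let $\bar h=\frac1r\sum h_k$, and subtract $\bar h(u)$ from all the weights of $\cF_u$. This gives a filtered family with jumping numbers $h_k-\bar h$ and slopes $\mu_k-\bar\mu$, where $\bar\mu=\frac1r\deg E$ is the mean of the $\mu_k$. Applying \eqref{eq:main1} to it and multiplying by $r$ we obtain
$$V(K,K,\cC)\,\Delta(\cF;\cC)+\sum_{k<l}(\mu_k-\mu_l)^2\ge0 .$$
For a semistable family the sum vanishes, and the theorem follows.
\end{proof}

\section{The inequalities of Tipler and Miyaoka-Yau}\label{sec:tipler}

We return to the polytope $P$ and the numbers $v_i$, $w_{ij}$ of the introduction, and observe that $R(P)=n(n-1)\sum_{i<j}w_{ij}$. Both parts of Theorem \ref{thm:main3} come from the following statement.

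\begin{proposition}\label{prop:lines}
Let $e_1,\ldots,e_m$ be non-zero vectors in a vector space $E$ of dimension $r$, and let $\beta_1,\ldots,\beta_m\ge0$. Suppose that
\begin{equation}\label{eq:scc}
\sum_{e_i\in W}\beta_iv_i\le\frac{\dim W}{r}\sum_i\beta_iv_i\quad\text{ for all subspaces }W\subset E .
\end{equation}
Then
$$(r-1)\sum_iv_i\beta_i^2\le\sum_{i<j}w_{ij}\big((r-1)(\beta_i^2+\beta_j^2)+2\beta_i\beta_j\big).$$
In particular, if all $\beta_i=1$ then $\sum_{i<j}w_{ij}\ge\frac{r-1}{2r}\vol(P)$.
\end{proposition}

\begin{proof}
Let $f_i\in\Fil(E)$ give weight $\beta_i(1-1/r)$ to the line through $e_i$ and weight $-\beta_i/r$ to all other lines. Then $\deg(f_i,W)$ is $\beta_i(1-\dim W/r)$ if $e_i\in W$, and $-\beta_i\dim W/r$ otherwise. So \eqref{eq:scc} says that $\sum v_i\deg(f_i,W)\le0$, with equality for $W=E$, and by \eqref{eq:pairing} the configuration $f$ is $v$-balanced. By \eqref{eq:var} the left hand side of \eqref{eq:main2} is therefore $\sum v_i|f_i|^2$. Moreover
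$$|f_i|^2=\frac{r-1}{r}\beta_i^2,\qquad\ip{f_i}{f_j}\ge-\frac{\beta_i\beta_j}{r},$$
with equality in the latter when $e_i$ and $e_j$ are independent. Inserting this into Theorem \ref{thm:main2} gives the result.
\end{proof}

\begin{remark}
Suppose $P$ is a rational polytope, $e_i=a_i$, and $1/\beta_i$ is the lattice distance from the origin to $F_i$. Then $n\beta_iv_i$ is the lattice volume of $F_i$, and \eqref{eq:scc} is the subspace concentration condition used in \cite[Theorem 1.1]{Tipler}.
\end{remark}

For the second part of Theorem \ref{thm:main3} we use the vectors $(a_i,1)$. In algebraic geometry these describe the extension of the tangent bundle considered by Tian \cite{Tian}, whose stability was translated into convex terms by Wu \cite{Wu}. The result we need is due to Freyer-Henk-Kipp \cite[Theorem 1.1]{FHK}, building on work of Henk-Linke \cite{HL}.

\begin{theorem}[Freyer-Henk-Kipp]\label{thm:FHK}
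If the centroid of $P$ is the origin, then every affine subspace $U\subset\R^n$ satisfies
$$\sum_{a_i\in U}v_i\le\frac{\dim U+1}{n+1}\vol(P).$$
\end{theorem}

The case of equality will follow from an estimate that involves a single facet.

\begin{lemma}\label{lem:facet}
If $\sum_{j}w_{ij}=\frac{n}{n+1}v_i$ for some $i$, then $\vol(P)\le(n+1)v_i$.
\end{lemma}

\begin{proof}
We use the notation of \eqref{eq:divergence}. Let $P_t$ be the projection to $u_i^\perp$ of the section $P\cap\{\ip{a_i}{x}=t\}$, and suppose it is non-empty. Its support function at $u_{ij}$ is at most $(h_j-th_i\cos\theta_{ij})/\sin\theta_{ij}$. So Minkowski's first inequality in $u_i^\perp$ gives
$$\left(\frac{\vol_{n-1}(P_t)}{\vol_{n-1}(F_i)}\right)^{\frac1{n-1}}\le\frac{1}{(n-1)\vol_{n-1}(F_i)}\sum_j\vol_{n-2}(F_{ij})\,\frac{h_j-th_i\cos\theta_{ij}}{\sin\theta_{ij}} .$$
The right hand side is affine in $t$. It equals $1$ at $t=1$ by \eqref{eq:divergence}, and it equals $\sum_jw_{ij}/v_i=n/(n+1)$ at $t=0$. Hence it is $(t+n)/(n+1)$. In particular $P_t$ is empty for $t<-n$, and
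$$\vol(P)\le h_i\vol_{n-1}(F_i)\int_{-n}^1\Big(\frac{t+n}{n+1}\Big)^{n-1}dt=(n+1)v_i .$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main3}]
Part (i) is Proposition \ref{prop:lines} with $e_i=a_i\in\R^n$ and $\beta_i=1$. For (ii) take $e_i=(a_i,1)\in\R^{n+1}$ and $\beta_i=1$. If $W\subset\R^{n+1}$ is a subspace, the set $\{a:(a,1)\in W\}$ is either empty or an affine subspace of dimension $\dim W-1$. So \eqref{eq:scc} holds by Theorem \ref{thm:FHK}, and we get
\begin{equation}\label{eq:MY}
\sum_{i<j}w_{ij}\ge\frac{n}{2(n+1)}\vol(P),
\end{equation}
which is the inequality in (ii).

If $P$ is a simplex with centroid at the origin then $\sum a_i=0$. So there is a linear map $T$ with $\ip{Ta_i}{Ta_j}=\delta_{ij}-\frac1{n+1}$, and the last statement of Theorem \ref{thm:main2} gives equality in \eqref{eq:MY}.

Conversely suppose equality holds, and let $f$ be the configuration in the proof of Proposition \ref{prop:lines}. The $e_i$ are pairwise independent, so $\ip{f_i}{f_j}=\delta_{ij}-\frac1{n+1}$. Fix $i$, and for $|t|<1$ let $f^t$ be obtained from $f$ by replacing $f_i$ with $(1+t)f_i$. Since $f$ is balanced we have $\|f^t\|_v=O(|t|)$. Thus by \eqref{eq:var} and Theorem \ref{thm:main2},
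$$\sum_{j<l}w_{jl}\,d(f_j^t,f_l^t)^2-\sum_jv_j|f_j^t|^2\ge-Ct^2$$
for some constant $C$. The left hand side is a polynomial in $t$ that vanishes at $t=0$, so its derivative there vanishes as well. This derivative is $2\sum_jw_{ij}-\frac{2n}{n+1}v_i$. Hence Lemma \ref{lem:facet} applies to every facet, and summing over $i$ gives $m\vol(P)\le(n+1)\vol(P)$. So $P$ has at most $n+1$ facets, and is a simplex.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AKP} S. Alexander, V. Kapovitch and A. Petrunin, \emph{Alexandrov geometry: foundations}, Graduate Studies in Mathematics 236, Amer. Math. Soc., 2024.

\bibitem{Bogomolov} F. A. Bogomolov, \emph{Holomorphic tensors and vector bundles on projective varieties}, Math. USSR Izv. 13 (1979).

\bibitem{BH} M. R. Bridson and A. Haefliger, \emph{Metric spaces of non-positive curvature}, Grundlehren Math. Wiss. 319, Springer, 1999.

\bibitem{Cornut} C. Cornut, \emph{Filtrations and buildings}, Mem. Amer. Math. Soc. 266 (2020).

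\bibitem{FHK} A. Freyer, M. Henk and C. Kipp, \emph{Affine subspace concentration conditions for centered polytopes}, arXiv:2207.08477.

\bibitem{Gieseker} D. Gieseker, \emph{On a theorem of Bogomolov on Chern classes of stable bundles}, Amer. J. Math. 101 (1979).

\bibitem{Gromov} M. Gromov, \emph{CAT($\kappa$)-spaces: construction and concentration}, Zap. Nauchn. Sem. POMI 280 (2001).

\bibitem{HL} M. Henk and E. Linke, \emph{Cone-volume measures of polytopes}, Adv. Math. 253 (2014).

\bibitem{IN} H. Izeki and S. Nayatani, \emph{Combinatorial harmonic maps and discrete-group actions on Hadamard spaces}, Geom. Dedicata 114 (2005).

\bibitem{Izmestiev} I. Izmestiev, \emph{The Colin de Verdi\`ere number and graphs of polytopes}, Israel J. Math. 178 (2010).

\bibitem{KM} K. Kaveh and C. Manon, \emph{Toric principal bundles, piecewise linear maps and Tits buildings}, Math. Z. 302 (2022).

\bibitem{Kempf} G. R. Kempf, \emph{Instability in invariant theory}, Ann. of Math. 108 (1978).

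\bibitem{Klyachko} A. A. Klyachko, \emph{Equivariant bundles on toral varieties}, Math. USSR Izv. 35 (1990).

\bibitem{Kondo} T. Kondo, \emph{CAT(0) spaces and expanders}, Math. Z. 271 (2012).

\bibitem{Langer} A. Langer, \emph{Semistable sheaves in positive characteristic}, Ann. of Math. 159 (2004).

\bibitem{Ness} L. Ness, \emph{A stratification of the null cone via the moment map}, Amer. J. Math. 106 (1984).

\bibitem{Oppenheim} I. Oppenheim, \emph{Local spectral expansion approach to high dimensional expanders, Part I: Descent of spectral gaps}, Discrete Comput. Geom. 59 (2018).

\bibitem{Payne} S. Payne, \emph{Moduli of toric vector bundles}, Compos. Math. 144 (2008).

\bibitem{Schneider} R. Schneider, \emph{Convex bodies: the Brunn-Minkowski theory}, second edition, Cambridge University Press, 2014.

\bibitem{SvH} Y. Shenfeld and R. van Handel, \emph{Mixed volumes and the Bochner method}, Proc. Amer. Math. Soc. 147 (2019).

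\bibitem{SvH2} Y. Shenfeld and R. van Handel, \emph{The extremals of Minkowski's quadratic inequality}, Duke Math. J. 171 (2022).

\bibitem{Sturm} K.-T. Sturm, \emph{Probability measures on metric spaces of nonpositive curvature}, Contemp. Math. 338 (2003).

\bibitem{Tian} G. Tian, \emph{On stability of the tangent bundles of Fano varieties}, Internat. J. Math. 3 (1992).

\bibitem{Tipler} C. Tipler, \emph{Subspace concentration condition and Bogomolov-Gieseker inequality}, arXiv:2610.04623.

\bibitem{Wang} M.-T. Wang, \emph{Generalized harmonic maps and representations of discrete groups}, Comm. Anal. Geom. 8 (2000).

\bibitem{Wu} K.-Y. Wu, \emph{Affine subspace concentration conditions}, \'Epijournal G\'eom. Alg\'ebrique 7 (2023).

\end{thebibliography}

\end{document}
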